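\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbf{B}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ba}{\mathrm{Ba}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Ker}{\mathrm{Ker}\,}

\begin{document}

\title[Isomorphic consequences of transitivity]
{Isomorphic consequences of transitivity in separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isomorphic part of the Banach--Mazur rotation problem. A separable transitive Banach space is shown to be uniformly convex and uniformly smooth if it contains no copy of $\ell^1$, or if it has an unconditional basis. We also construct a separable almost transitive space which is not isomorphic to any transitive space. Thus transitivity is strictly stronger than almost transitivity even up to renorming, which settles a question raised by F.~Cabello S\'anchez. The rotation problem itself remains open.
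\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{Banach--Mazur rotation problem} \cite[p.~242]{Ba}. Let $X$ be a real Banach space with closed unit ball $\B_X$ and unit sphere $\S_X$, and let $\G_X$ be its group of \emph{rotations}, that is, of surjective linear isometries. The space is \emph{transitive} if $\G_X(x)=\S_X$ for each $x\in\S_X$. It is \emph{almost transitive} if each of these orbits is dense in $\S_X$, and \emph{convex-transitive} if each of them has closed convex hull $\B_X$. The isomorphic part of the problem reads:
\begin{flushleft}
($\mathbf{Q}_{\mathrm{BM}}$)\ \textit{Must a separable transitive Banach space be isomorphic to a Hilbert space?}
\end{flushleft}
It is not even known whether such a space must be reflexive. We refer to \cite{BR2,CFR} for the history.

Most partial answers add a geometric hypothesis and then use only approximate forms of transitivity. For example, Talponen \cite{Ta} showed that a convex-transitive space with a bicontractive projection of rank one and a weakly locally uniformly rotund point is a Hilbert space. Recent results on projections of finite corank can be found in \cite{Wu}. For reflexivity the standard criterion is the first of the following two facts. The second is essentially all that exact transitivity has been known to add for general separable spaces.
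\begin{flushleft}
\refstepcounter{equation}\label{known1}(\theequation)\ A convex-transitive space which is Asplund, or which has the Radon--Nikod\'ym property, is superreflexive (see \cite{Ca1,BR1,BR2}).\\
\refstepcounter{equation}\label{known2}(\theequation)\ A separable transitive space is smooth and strictly convex, and its dual is almost transitive (see \cite[Thm.~28]{FR1} and \cite[Section~1]{CFR}).
\end{flushleft}

Many spaces are known to have no almost transitive renorming \cite{FR2,DR,Wu}. On the other hand, no isomorphic property of separable transitive spaces has been found which could fail for an almost transitive space. Cabello S\'anchez \cite[Introduction]{Ca2} points to this gap as one source of the difficulty of ($\mathbf{Q}_{\mathrm{BM}}$), and leaves open the following possibility:
\begin{flushleft}
($\mathbf{Q}_{\mathrm{C}}$)\ \textit{Does every almost transitive Banach space have an equivalent transitive norm?}
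\end{flushleft}

We contribute to both questions. Our result on ($\mathbf{Q}_{\mathrm{BM}}$) (Theorems \ref{th:l1} and \ref{th:unc}) is the following:\\
\textit{Let $X$ be a separable transitive Banach space. Suppose that $X$ contains no isomorphic copy of $\ell^1$, or that $X$ is isomorphic to a complemented subspace of a space with an unconditional finite-dimensional decomposition. Then $X$ is uniformly convex and uniformly smooth.}

In particular, a separable transitive space of non-trivial type is superreflexive. Both classes above include spaces which neither are Asplund nor have the Radon--Nikod\'ym property, so that \eqref{known1} says nothing about them.

The answer to ($\mathbf{Q}_{\mathrm{C}}$) is negative (Corollary \ref{cor:main}):\\
\textit{There is a separable almost transitive Banach space which is not isomorphic to any transitive Banach space.}

All these results come from the action of the rotations on the dual space. In a separable transitive space the norm-attaining functionals of norm one form a single orbit. By the Bishop--Phelps theorem, every norm-continuous invariant of functionals is then constant on $\S_{X^*}$. This is a severe restriction when $X^*$ is non-separable, and almost transitivity of $X$ does not imply it.

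The paper is arranged as follows. Section 2 contains the homogeneity principle just described and three auxiliary lemmas. In Section 3 we prove the two criteria for superreflexivity. In Section 4 we find an isomorphic invariant, the number of independent non-convergent weak Cauchy sequences in $X^*$, which is zero or infinite for every separable transitive space. In Section 5 we construct almost transitive spaces for which this number takes any prescribed positive finite value.

\subsection{Preliminaries}
All spaces are real and non-zero, unless they arise as subspaces or quotients. We write $\omega^*$ for the weak-star topology, $\I$ for the identity and $[x]$ for the linear span of $x$. The group $\G_X$ carries the strong operator topology. If $X$ is separable, then $\G_X$ is a separable metrizable topological group, and $(\B_{X^*},\omega^*)$ is compact and metrizable. A \emph{quotient map} is an operator which maps the open unit ball onto the open unit ball.

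We will use the following classical results.

\begin{theorem}[Mazur, Asplund; see \cite{DGZ}]\label{th:smooth}
The norm of a separable Banach space $X$ is G\^ateaux smooth at some point of $\S_X$. If $X^*$ is separable, then it is Fr\'echet smooth at some point of $\S_X$.
\end{theorem}

\begin{theorem}[Bishop--Phelps--Bollob\'as \cite{Bo}]\label{th:bpb}
Let $u_n\in\B_X$ and $g_n\in\B_{X^*}$ satisfy $g_n(u_n)\to1$. Then there are $y_n\in\S_X$ and $f_n\in\S_{X^*}$ such that $f_n(y_n)=1$, $\|u_n-y_n\|\to0$ and $\|g_n-f_n\|\to0$. In particular, the norm-attaining functionals are dense in $\S_{X^*}$.
\end{theorem}

\begin{theorem}[Rosenthal \cite{Ro}]\label{th:ros}
A bounded sequence without weak Cauchy subsequences has a subsequence equivalent to the unit vector basis of $\ell^1$.
\end{theorem}

\begin{theorem}[James \cite{J2}]\label{th:james}
If $X$ is not superreflexive, then there are $a_n,b_n\in\B_X$ with $\|a_n+b_n\|\to2$ and $\|a_n-b_n\|\to2$.
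\end{theorem}

For a Banach space $E$, let $\Ba(E)\subset E^{**}$ be the linear space of $\omega^*$-limits of weak Cauchy sequences from $E$, and put
\[
\nu(E)=\dim\big(\Ba(E)/E\big)\in\{0,1,2,\ldots\}\cup\{\infty\}.
\]
This is an isomorphic invariant, and $\nu(E)=0$ means that $E$ is weakly sequentially complete. Recall that $L^1(\mu)$-spaces are weakly sequentially complete. So are $\ell^1$-sums of finite-dimensional spaces, which have the Schur property.

\section{Machinery}

We begin with the homogeneity principle. Its parts (i) and (ii) are contained in \eqref{known2}, and (iii) is a case of \eqref{known1}. We include the short proofs.

\begin{lemma}\label{lm:dual}
Let $X$ be a separable transitive Banach space.
\begin{enumerate}
\item[(i)] Each $x\in\S_X$ has a unique support functional $x^*\in\S_{X^*}$. If $T\in\G_X$ and $Ty=x$, then $T^*x^*=y^*$.
\item[(ii)] The set $\{T^*f\mid T\in\G_X\}$ is norm dense in $\S_{X^*}$ for each $f\in\S_{X^*}$. Hence a norm-continuous function $\theta\colon\S_{X^*}\to\R$ with $\theta\circ T^*=\theta$ for all $T\in\G_X$ is constant.
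\item[(iii)] If $X^*$ is separable, then $X$ is uniformly convex and uniformly smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from Theorem \ref{th:smooth} and transitivity.

To prove (ii), let $f,g\in\S_{X^*}$ and $\epsilon>0$. By Theorem \ref{th:bpb} there are $x,y\in\S_X$ with $\|f-x^*\|<\epsilon$ and $\|g-y^*\|<\epsilon$. If $Ty=x$, then $\|T^*f-g\|<2\epsilon$ by (i).

In (iii) the norm is Fr\'echet smooth at one point of $\S_X$. The rotations carry this to every other point with the same modulus, so $X$ is uniformly smooth and hence reflexive. Now every functional attains its norm, and $X^*$ is transitive by (i). Its dual is separable, so the same argument shows that $X^*$ is uniformly smooth. Thus $X$ is uniformly convex.
\end{proof}

The notation $x^*$ will be kept whenever $X$ is separable and transitive.

\begin{remark}
Claim (ii) fails for the almost transitive space $L^1(0,1)$. The adjoints of its rotations preserve the set of extreme points of $\B_{L^\infty}$, which is a proper closed subset of the sphere.
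\end{remark}

The next lemma is a form of an argument from the theory of strongly regular sets, which goes back to Bourgain (see \cite{GGMS}).

\begin{lemma}\label{lm:cantor}
Let $X$ be separable, let $\delta>0$, and let $V$ be a non-empty open subset of $(\B_{X^*},\omega^*)$. Suppose that for all non-empty open sets $V_1,\ldots,V_m\subset V$ there are $f_i^+,f_i^-\in V_i$ such that
\[
\Big\|\frac1m\sum_{i=1}^m(f_i^+-f_i^-)\Big\|>\delta .
\]
Then $X$ contains an isomorphic copy of $\ell^1$.
\end{lemma}

\begin{proof}
Fix a metric for $(\B_{X^*},\omega^*)$ and put $V_\emptyset=V$. Suppose that non-empty open sets $V_s\subset V$, $s\in\{-1,1\}^{n-1}$, have been chosen. By assumption there are $x_n\in\B_X$ and $f_s^\pm\in V_s$ with
\[
2^{-(n-1)}\sum_s(f_s^+-f_s^-)(x_n)>\delta .
\]
Choose open neighbourhoods $V_{(s,\pm1)}$ of $f_s^\pm$, of diameter at most $1/n$ and with closures contained in $V_s$, such that
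\[
|(f-f_s^\pm)(x_n)|<\delta/4\quad\text{for } f\in V_{(s,\pm1)} .
\]

For $\sigma\in\{-1,1\}^{\N}$ let $f_\sigma$ be the unique point of $\bigcap_nV_{(\sigma_1,\ldots,\sigma_n)}$. The map $\sigma\mapsto f_\sigma$ is $\omega^*$-continuous. With respect to the uniform product measure we have
\begin{equation}\label{eq:rad}
\int\sigma_nf_\sigma(x_n)\,d\sigma\geq\frac12\Big(\delta-\frac\delta2\Big)=\frac\delta4\qquad(n\in\N).
\end{equation}
Suppose that $(x_n)$ has a weak Cauchy subsequence. Along it the uniformly bounded functions $\sigma\mapsto f_\sigma(x_n)$ converge pointwise, and hence in $L^2$. Since the coordinate functions $\sigma_n$ are orthonormal, this contradicts \eqref{eq:rad}. Theorem \ref{th:ros} completes the proof.
\end{proof}

The following is the easy direction of Maurey's characterization of spaces containing $\ell^1$ \cite{Ma}, in the form that we need.

\begin{lemma}\label{lm:sym}
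Let $E$ be a Banach space and $\phi\in\Ba(E)$. If $\|v+\phi\|=\|v-\phi\|$ for all $v\in E$, then $\phi=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\|\phi\|=1$. Let $(h_n)\subset E$ converge to $\phi$ in the $\omega^*$-topology, and put $\epsilon_k=2^{-k-2}$. We select a subsequence $(u_k)$ of $(h_n)$ recursively. Given $u_1,\ldots,u_{k-1}$, take a finite set $D\subset\B_{E^*}$ such that
\[
\max_{d\in D}|\psi(d)|\geq(1-\epsilon_k)\|\psi\|\quad\text{for }\psi\in\spn(u_1,\ldots,u_{k-1},\phi).
\]
Then take $u_k$ so far out that $|d(u_k)-\phi(d)|\leq\epsilon_k$ for $d\in D$.

Fix scalars $a_1,\ldots,a_n$ and put $N_k(t)=\|\sum_{i\leq k}a_iu_i+t\phi\|$ for $0\leq k\leq n$. The choice of $u_k$ gives
\[
N_k(t)\geq(1-\epsilon_k)N_{k-1}(t+a_k)-\epsilon_k|a_k|.
\]
Each $N_k$ is even by assumption. Hence for $t\geq0$ we may replace $t+a_k$ here by $t+|a_k|$. Iterating from $t=0$ and using $N_0(t)=|t|$, we get
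\[
\Big\|\sum_{k\leq n}a_ku_k\Big\|\geq\prod_k(1-\epsilon_k)\sum_k|a_k|-\sum_k\epsilon_k|a_k|\geq\frac12\sum_k|a_k|.
\]
So the bounded sequence $(u_k)$ is equivalent to the basis of $\ell^1$. This is impossible for a weak Cauchy sequence.
\end{proof}

The last lemma is the usual proof that weak sequential completeness is a three-space property.

\begin{lemma}\label{lm:three}
Let $F$ be a closed subspace of $E$ such that $E/F$ is weakly sequentially complete. Then $\nu(E)=\nu(F)$.
\end{lemma}

\begin{proof}
Identify $F^{**}$ with $F^{\perp\perp}\subset E^{**}$. Since $F^{\perp\perp}\cap E=F$, it suffices to show that $\Ba(E)=\Ba(F)+E$. Let $(e_n)\subset E$ converge to $\phi\in E^{**}$ in the $\omega^*$-topology. The sequence $(e_n+F)$ converges weakly in $E/F$, say to $e+F$. By Mazur's theorem on convex combinations there are $e_n'\in\mathrm{conv}\{e_k\mid k\geq n\}$ and $v_n\in F$ with $\|e_n'-e-v_n\|\to0$. Then $v_n\to\phi-e$ in the $\omega^*$-topology, so $\phi-e\in\Ba(F)$.
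\end{proof}

\section{Transitivity and superreflexivity}

We first give examples of the spaces which are to be excluded.

\begin{example}\label{ex}
Hagler's space $JH$ \cite{Ha} is separable, has a non-separable dual, contains $c_0$ and does not contain $\ell^1$. Pe{\l}czy\'nski's universal space $U$ with an unconditional basis \cite{Pe} contains both $c_0$ and $\ell^1$. Neither space is Asplund, and neither has the Radon--Nikod\'ym property. By the two theorems of this section, neither has an equivalent transitive norm.
\end{example}

In the first theorem we measure how discontinuously the rotations move a given functional.

\begin{theorem}\label{th:l1}
Let $X$ be a separable transitive Banach space which contains no isomorphic copy of $\ell^1$. Then $X$ is uniformly convex and uniformly smooth.
\end{theorem}

\begin{proof}
For $f\in X^*$ put
\[
o(f)=\inf_U\ \sup_{T\in U}\|T^*f-f\|,
\]
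where $U$ runs through the neighbourhoods of $\I$ in $\G_X$. Clearly $o$ is a seminorm and $o(f)\leq2\|f\|$, so $o$ is norm-continuous. For $S,T\in\G_X$ we have
\[
\|T^*S^*f-S^*f\|=\|(STS^{-1})^*f-f\|,
\]
and conjugation by $S$ permutes the neighbourhoods of $\I$. Hence $o(S^*f)=o(f)$. By Lemma \ref{lm:dual}(ii) there is $c\geq0$ such that
\begin{equation}\label{eq:osc}
o(f)=c\|f\|\quad\text{for all }f\in X^*.
\end{equation}

Suppose that $c>0$. Fix $x_0\in\S_X$ and put $V=\{f\in\B_{X^*}\mid f(x_0)>\frac12\}$. Let $V_1,\ldots,V_m\subset V$ be non-empty and relatively $\omega^*$-open, and pick $f_i\in V_i$. The average $f=\frac1m\sum_if_i$ has norm greater than $\frac12$. The set
\[
U=\{T\in\G_X\mid T^*f_i\in V_i\text{ for }i=1,\ldots,m\}
\]
is a neighbourhood of $\I$. By \eqref{eq:osc} some $T\in U$ satisfies
\[
\Big\|\frac1m\sum_{i=1}^m(T^*f_i-f_i)\Big\|=\|T^*f-f\|>\frac c2 .
\]
Lemma \ref{lm:cantor} now gives a copy of $\ell^1$ in $X$, contrary to the assumption. Therefore $c=0$.

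Fix $f\in\S_{X^*}$. If $T_n\to T$ in $\G_X$, then $T_nT^{-1}\to\I$. Since $o(f)=0$, we obtain
\[
\|T_n^*f-T^*f\|=\|(T_nT^{-1})^*f-f\|\to0 .
\]
Thus the orbit $\{T^*f\mid T\in\G_X\}$ is a norm-continuous image of a separable space. It is dense in $\S_{X^*}$ by Lemma \ref{lm:dual}(ii). So $X^*$ is separable, and Lemma \ref{lm:dual}(iii) applies.
\end{proof}

\begin{corollary}
A separable transitive Banach space of non-trivial type is superreflexive.
\end{corollary}

The second criterion uses the homogeneity of the pairs $(x,x^*)$, and not only that of the functionals. It allows us to move an almost square section of the unit ball to any prescribed pair.

\begin{proposition}\label{pr:local}
Let $X$ be a separable transitive Banach space which is not superreflexive, and let $y\in\S_X$. Then there are $u_n\in\B_X$ and $g_n\in\B_{X^*}$ such that
\[
y^*(u_n)\to1,\qquad g_n(y)\to1,\qquad g_n(u_n)\to-1 .
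\]
\end{proposition}

\begin{proof}
Take $a_n,b_n$ as in Theorem \ref{th:james}. Let $f_n,h_n\in\S_{X^*}$ norm $a_n+b_n$ and $a_n-b_n$, respectively. Then $f_n(a_n)$, $f_n(b_n)$ and $h_n(a_n)$ tend to $1$, and $h_n(b_n)\to-1$. By Theorem \ref{th:bpb} there are $y_n\in\S_X$ with $\|y_n-a_n\|\to0$ and $\|y_n^*-f_n\|\to0$. Choose $T_n\in\G_X$ with $T_ny_n=y$, and put $u_n=T_nb_n$ and $g_n=h_n\circ T_n^{-1}$. Then
\[
y^*(u_n)=y_n^*(b_n)\to1,\quad g_n(y)=h_n(y_n)\to1,\quad g_n(u_n)=h_n(b_n)\to-1.\qedhere
\]
\end{proof}

For an operator $A$ on a separable transitive space $X$, let
\[
w(A)=\sup\{x^*(Ax)\mid x\in\S_X\}
\]
be the supremum of its numerical range. By Theorem \ref{th:bpb},
\begin{equation}\label{eq:w}
\limsup_ng_n(Au_n)\leq w(A)\quad\text{if }u_n\in\B_X,\ g_n\in\B_{X^*},\ g_n(u_n)\to1 .
\end{equation}

\begin{proposition}\label{pr:range}
Let $X$ be a separable transitive Banach space which is not superreflexive. Then $w(-K)=w(K)$ for every compact operator $K$ on $X$.
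\end{proposition}

\begin{proof}
By symmetry it suffices to prove that $w(-K)\geq x^*(Kx)$ for each $x\in\S_X$. Put $h=K^*x^*$. Let $0<\eta<1$ satisfy $\eta\|h\|\leq\frac12$, and put $\lambda=\|x^*+\eta h\|$. Then
\[
1+\eta h(x)\leq\lambda\quad\text{and}\quad|\lambda-1|\leq\eta\|h\|\leq\tfrac12 .
\]
By Theorem \ref{th:bpb} there is $y\in\S_X$ with $\|y^*-\lambda^{-1}(x^*+\eta h)\|\leq\eta^2$. In particular
\begin{equation}\label{eq:close}
\|K^*y^*-h\|\leq\|K\|\,\|y^*-x^*\|\leq\|K\|(\eta^2+2\eta\|h\|).
\end{equation}

Take $u_n,g_n$ for this $y$ from Proposition \ref{pr:local}. We have
\[
1+\eta h(u_n)\geq(x^*+\eta h)(u_n)\geq\lambda\big(y^*(u_n)-\eta^2\big).
\]
The right-hand side tends to $\lambda(1-\eta^2)$, which is at least $1+\eta h(x)-2\eta^2$. Hence
\begin{equation}\label{eq:h}
\liminf_nh(u_n)\geq h(x)-2\eta .
\end{equation}
Since $g_n(y)\to1$ and $y$ is a smooth point, $g_n\to y^*$ in the $\omega^*$-topology. As $K$ is compact, $\|K^*g_n-K^*y^*\|\to0$.

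Finally $(-g_n)(u_n)\to1$, so we may apply \eqref{eq:w} to $A=-K$ and the functionals $-g_n$. Together with \eqref{eq:close} and \eqref{eq:h} this yields
\begin{align*}
w(-K)&\geq\limsup_ng_n(Ku_n)=\limsup_n(K^*y^*)(u_n)\\
&\geq h(x)-2\eta-\|K\|(\eta^2+2\eta\|h\|).
\end{align*}
Let $\eta\to0$ and recall that $h(x)=x^*(Kx)$.
\end{proof}

The proof of the next theorem follows Kadets' argument for the Daugavet property \cite{Ka}, with the numerical range in place of the norm.

\begin{theorem}\label{th:unc}
Let $X$ be a separable transitive Banach space. Suppose that there are compact operators $K_n$ on $X$ such that $x=\sum_nK_nx$, with unconditional convergence, for every $x\in X$. Then $X$ is uniformly convex and uniformly smooth.

In particular this holds if $X$ is isomorphic to a complemented subspace of a space with an unconditional finite-dimensional decomposition.
\end{theorem}

\begin{proof}
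By Lemma \ref{lm:dual}(iii) it is enough to show that $X$ is superreflexive. Suppose that it is not. For finite $A\subset\N$ put $K_A=\sum_{n\in A}K_n$. These operators are uniformly bounded by the Banach--Steinhaus theorem, so $m=\sup_Aw(K_A)$ is finite.

Choose $A$ with $w(K_A)>m-\frac12$. By Proposition \ref{pr:range} there is $x\in\S_X$ with $x^*(K_Ax)<-m+\frac12$. Therefore
\[
\sum_{n\notin A}x^*(K_nx)=1-x^*(K_Ax)>m+\frac12 .
\]
A finite partial sum of this series exceeds $m$, which contradicts the definition of $m$.

For the last statement, let $P$ be a projection onto the copy of $X$ and let $P_n$ be the coordinate projections of the decomposition. Take for $K_n$ the restriction of $PP_n$ to this copy.
\end{proof}

\section{Interlude: weak Cauchy sequences in the dual}

We turn to an obstruction of a different kind, which will separate transitivity from almost transitivity. The idea is that a finite-dimensional piece of $X^{***}$, defined in isomorphic terms, is respected by the rotations of every equivalent norm.

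\begin{theorem}\label{th:nu}
Let $X$ be isomorphic to a separable transitive Banach space. Then $\nu(X^*)=0$ or $\nu(X^*)=\infty$.
\end{theorem}

\begin{proof}
We may assume that $X$ itself is transitive. Recall that $X^{***}=X^*\oplus X^\perp$, where $X^\perp$ is the annihilator of $X\subset X^{**}$. Since $X^*\subset\Ba(X^*)$, the space
\[
M=\Ba(X^*)\cap X^\perp
\]
has dimension $\nu(X^*)$. For each $T\in\G_X$ the isometry $T^{***}$ extends $T^*$ and preserves both $\Ba(X^*)$ and $X^\perp$. So it maps $M$ onto itself.

Suppose that $0<\dim M<\infty$. Then $X$ is not reflexive, and so it is infinite-dimensional. Fix $r>0$ and define
\[
\theta(f)=\max_{\phi\in r\B_M}\big|\,\|f+\phi\|-\|f-\phi\|\,\big|\qquad(f\in\S_{X^*}).
\]
This function is Lipschitz, and $\theta\circ T^*=\theta$ for $T\in\G_X$. By Lemma \ref{lm:dual}(ii) it is constant.

Let $\epsilon>0$ and let $\phi_1,\ldots,\phi_k$ be an $\epsilon$-net of $r\B_M$. The map
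\[
f\mapsto\big(\|f+\phi_j\|-\|f-\phi_j\|\big)_{j=1}^k\in\R^k
\]
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some point $f$ of the unit sphere of any $(k+1)$-dimensional subspace of $X^*$. At this point $\theta(f)\leq2\epsilon$. Hence the constant value of $\theta$ is $0$.

As $r$ was arbitrary, homogeneity gives $\|f+\phi\|=\|f-\phi\|$ for all $f\in X^*$ and $\phi\in M$. By Lemma \ref{lm:sym} we have $M=\{0\}$, a contradiction.
\end{proof}

\section{The almost transitive case}

Lusky \cite{Lu} showed that every separable space is $1$-complemented in a separable almost transitive space. To use Theorem \ref{th:nu} we need more control: a prescribed space has to occur essentially once, and the rest of the space must contribute nothing to $\nu(X^*)$. We achieve this by placing the prescribed space as a quotient.

\begin{theorem}\label{th:constr}
Let $Z$ be a Banach space with a monotone basis. Then there are a separable almost transitive Banach space $X$ and a quotient map $q\colon X\to Z$ whose kernel has a weakly sequentially complete dual. Consequently $\nu(X^*)=\nu(Z^*)$.
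\end{theorem}

Let us comment on the method. At each step we adjoin to a vector a large number of rank-one images of it. Their multiplicities grow geometrically as their size decreases, so that one additional coordinate can be absorbed by a slight shift of all the others. This device is similar to the embezzlement of van Dam and Hayden \cite{DH}.

\begin{proof}
Let $(z_n)$ be a normalized monotone basis of $Z$ and put $Z_n=\spn(z_1,\ldots,z_n)$.

\textit{Step 1: the finite-dimensional spaces.} We define recursively a finite-dimensional space $X_n$, a finite family of linear maps $r_b\colon X_n\to Z_n$ such that
\[
\|x\|=\max_b\|r_bx\|\qquad(x\in X_n),
\]
and a finite group $G_n$ of rotations of $X_n$ which permutes this family by composition. We start with $X_1=\R$, the single map $a\mapsto az_1$, and $G_1=\{\I\}$.

Suppose that $X_n$ and $G_n$ are given. Let $D_n\subset\S_{X_n}$ be a finite $\frac1n$-net of $\S_{X_n}$. Let $F_n\subset\S_{X_n^*}$ be a finite set which contains a support functional for each point of $D_n$, and which is invariant under $f\mapsto-f$ and under $f\mapsto f\circ g$ for $g\in G_n$. Put $M=3|F_n|$ and
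\[
I_n=\{(e,f,l,k)\mid e\in D_n,\ f\in F_n,\ 1\leq l\leq n,\ 1\leq k\leq M^{n-l}\}.
\]
For $i=(e,f,l,k)\in I_n$ write $e_i=e$ and $f_i=\frac lnf$. Let $I_n^0=I_n\cup\{0\}$.

The space $X_{n+1}$ consists of the pairs $((x_i)_{i\in I_n^0},a)$, where $x_i\in X_n$ and $a\in\R$. It is normed by the maps
\[
r_{(i,b)}((x_j)_j,a)=r_bx_i+az_{n+1}\qquad(i\in I_n^0).
\]
Since the basis is monotone,
\begin{equation}\label{eq:max}
\|((x_i)_i,a)\|\geq\max_i\|x_i\|,\quad\text{with equality if }a=0 .
\end{equation}
In particular we do obtain a norm. Let $G_{n+1}$ consist of the maps
\[
((x_i)_i,a)\mapsto((g_ix_{\pi(i)})_i,a),
\]
where $g_i\in G_n$ and $\pi$ is a permutation of $I_n^0$. This is a finite group which permutes the maps $r_{(i,b)}$, so it consists of rotations.

Define $j_n\colon X_n\to X_{n+1}$ by
\[
j_nx=((x_i)_i,0),\qquad x_0=x,\qquad x_i=f_i(x)e_i\quad(i\in I_n).
\]
By \eqref{eq:max} this is an isometric embedding. Let $g\in G_n$. The coordinate of $j_ngx$ at $0$ is $gx$, and its coordinate at $(e,f,l,k)$ is the coordinate of $j_nx$ at $(e,f\circ g,l,k)$. Hence there is $g'\in G_{n+1}$ with $g'j_n=j_ng$.

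We identify $X_n$ with $j_n(X_n)$ and let $X$ be the completion of $\bigcup_nX_n$. By the last observation, every element of every $G_n$ extends to a rotation of $X$.

\textit{Step 2: almost transitivity.}

\textit{Claim:} For all $x,y\in D_n$ there is $g\in G_{n+1}$ with $\|gj_nx-j_ny\|\leq\frac2n$.

For $e\in D_n$ and $\sigma=\pm1$ form the list $L_x(e,\sigma)$ of those numbers $\sigma f_i(x)$ which are positive, where $i$ runs through the indices in $I_n$ with $e_i=e$. Add one entry $1$ to the list $L_x(x,+1)$ for the coordinate at $0$. Each non-zero coordinate of $j_nx$ is now recorded by exactly one entry of exactly one list, and an entry $s$ of $L_x(e,\sigma)$ records the vector $s\sigma e$. Form the lists $L_y(e,\sigma)$ in the same way.

Fix $(e,\sigma)$. Let $N_x(t)$ and $N_y(t)$ be the numbers of entries which are at least $t$ in the two lists. Let $\frac1n<t\leq1$, and choose $l\geq2$ with $\frac{l-1}n<t\leq\frac ln$. An index $(e,f,l',k)$ can contribute to $N_x(t)$ only if $l'\geq l$. Therefore
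\[
N_x(t)\leq1+|F_n|\sum_{l'\geq l}M^{n-l'}\leq3|F_n|M^{n-l}=M^{n-l+1}.
\]
On the other hand, some $f\in F_n$ satisfies $f(y)=\sigma$. The $M^{n-l+1}$ indices $(e,f,l-1,k)$ all contribute the entry $\frac{l-1}n\geq t-\frac1n$ to $L_y(e,\sigma)$. Thus
\begin{equation}\label{eq:count}
N_x(t)\leq N_y(t-\tfrac1n),\quad\text{and by symmetry}\quad N_y(t)\leq N_x(t-\tfrac1n).
\end{equation}

Arrange both lists in non-increasing order. By \eqref{eq:count}, if the $m$th entry of one list exceeds $\frac1n$, then the other list has an $m$th entry, and the two entries differ by at most $\frac1n$. Pair the corresponding coordinates of $j_nx$ and $j_ny$ for all such $m$, and do so for all $(e,\sigma)$. The remaining coordinates have norm at most $\frac1n$, and there are equally many of them on the two sides. Pair them arbitrarily. The resulting permutation of $I_n^0$ defines an element of $G_{n+1}$, which has the required property by \eqref{eq:max}. This proves the claim.

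Any two points of $\S_X$ are arbitrarily close to points of $D_n$ when $n$ is large. Hence $X$ is almost transitive.

\textit{Step 3: the quotient map.} We will twice use the following standard fact.
\begin{flushleft}
\refstepcounter{equation}\label{fact}(\theequation)\ Let $(A_n)$ and $(C_n)$ be increasing sequences of subspaces with dense unions in Banach spaces $A$ and $C$. Let $p\colon A\to C$ be an operator with $p(\B_{A_n})=\B_{C_n}$ for all $n$. Then $p$ is a quotient map, and $\bigcup_n(A_n\cap\Ker p)$ is dense in $\Ker p$.
\end{flushleft}
Indeed, $p(\B_A)$ is a dense subset of $\B_C$, which gives the first assertion. For the second, let $u\in\Ker p$ and take $v\in A_n$ with $\|u-v\|\leq\epsilon$. Then $\|pv\|\leq\epsilon$, so $pv=pv'$ for some $v'\in A_n$ with $\|v'\|\leq\epsilon$. The vector $v-v'\in A_n\cap\Ker p$ is within $2\epsilon$ of $u$.

Define $q_n\colon X_n\to Z_n$ by $q_1a=az_1$ and
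\[
q_{n+1}((x_i)_i,a)=q_nx_0+az_{n+1}.
\]
Each $q_n$ is one of the maps $r_b$, and $q_{n+1}j_n=q_n$. So the $q_n$ define a contraction $q\colon X\to Z$.

For each $z\in Z_n$ there is $x\in X_n$ with $r_bx=z$ for all $b$. This follows by induction: if $x$ has this property for $z$, then $((x)_{i\in I_n^0},a)$ has it for $z+az_{n+1}$. Such an $x$ satisfies $\|x\|=\|z\|$ and $qx=z$. Hence $q(\B_{X_n})=\B_{Z_n}$. By \eqref{fact}, $q$ is a quotient map, and $Y=\Ker q$ is the closure of the union of the spaces $Y_n=\Ker q_n$.

\textit{Step 4: the kernel.} We have $Y_1=\{0\}$. A vector $((x_i)_i,a)$ belongs to $Y_{n+1}$ exactly when $a=0$ and $x_0\in Y_n$. By \eqref{eq:max} and induction we get the isometric identification
\[
Y_n=\Big(\bigoplus_{m<n}\ \bigoplus_{i\in I_m}X_m\Big)_{\infty}.
\]
In these coordinates $j_n$ keeps the old coordinates of a vector $y\in Y_n$ and appends the new coordinates $f_i(y)e_i$, $i\in I_n$. Put
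\[
W=\Big(\bigoplus_{m\in\N}\ \bigoplus_{i\in I_m}X_m/[e_i]\Big)_{c_0},
\]
and let $W_n\subset W$ be the sum of the terms with $m<n$. Let $p_n\colon Y_n\to W_n$ be the coordinatewise quotient map. Then $p_n(\B_{Y_n})=\B_{W_n}$. Moreover $p_{n+1}j_n=p_n$, because the appended coordinates lie on the lines $[e_i]$.

By \eqref{fact} the maps $p_n$ define a quotient map $p\colon Y\to W$, whose kernel $Y_0$ is the closure of the increasing union of the spaces
\[
\Ker p_n=\Big(\bigoplus_{m<n}\ \bigoplus_{i\in I_m}[e_i]\Big)_\infty .
\]
Each of these is isometric to some $\ell^\infty_d$. The closure of an increasing union of such spaces has a dual isometric to an $L^1(\mu)$-space \cite{LL}. So $Y_0^*$ is weakly sequentially complete. The same is true of $W^*$, which is an $\ell^1$-sum of finite-dimensional spaces.

Now $Y^*/p^*(W^*)=Y_0^*$, so Lemma \ref{lm:three} gives $\nu(Y^*)=\nu(W^*)=0$. Finally $X^*/q^*(Z^*)=Y^*$, and a second application of the lemma gives $\nu(X^*)=\nu(Z^*)$.
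\end{proof}

We can now answer ($\mathbf{Q}_{\mathrm{C}}$).

\begin{corollary}\label{cor:main}
There are infinitely many pairwise non-isomorphic separable almost transitive Banach spaces, none of which is isomorphic to a transitive Banach space.
\end{corollary}

\begin{proof}
James' space $J$ has a monotone basis and satisfies $\dim J^{**}/J=1$, see \cite{J1} or \cite[1.d.2]{LT}. For $k\in\N$ let $Z$ be the $\ell^\infty$-sum of $k$ copies of $J$. Interlacing the bases of the summands gives a monotone basis of $Z$.

Since $Z^{**}$ is separable, Goldstine's theorem shows that $\Ba(Z^*)=Z^{***}$. Thus $\nu(Z^*)=\dim Z^{***}/Z^*=k$. Theorem \ref{th:constr} provides a separable almost transitive space $X$ with $\nu(X^*)=k$. By Theorem \ref{th:nu} it is not isomorphic to a transitive space. Different values of $k$ give non-isomorphic spaces.
\end{proof}

\begin{remark}
We have not proved that every separable transitive space is superreflexive. A counterexample would have to contain $\ell^1$, to have no unconditional expansion of the identity by compact operators, and to satisfy $\nu(X^*)\in\{0,\infty\}$. These conditions do not exclude the renormings of $L^1(0,1)$ or $C[0,1]$. Our methods also give nothing new for superreflexive spaces, for which both ($\mathbf{Q}_{\mathrm{BM}}$) and ($\mathbf{Q}_{\mathrm{C}}$) are left open.
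\end{remark}

\end{document}
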